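\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\res}{res}

\title{A Short Construction of Chiral Local Operators\\
in $SU(2)$-Invariant Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki proved that every minimal cycle of the $SU(2)$ invariant
Thirring model extends to the full set of form factors of a local operator.
We give an elementary proof. When a cycle is evaluated at the rapidities,
the residue equation reduces to the cancellation property of supersymmetric
polynomials, and one symmetrization formula gives the extension. The proof
uses neither a basis of minimal cycles nor a quantum affine algebra. It also
establishes Nakayashiki's explicit formulae and includes the calculation of
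the residues.
\end{abstract}

\section{Introduction}
The local operators of a massive integrable field theory should match those
of the conformal field theory that governs its short distance behaviour.
For the $SU(2)$ invariant Thirring model this is the level one
Wess--Zumino--Witten model. Nakayashiki \cite{N2} constructed the operators
that are to correspond to its chiral space. The purpose of this paper is to
simplify the proof of his theorem.

Put $V=\mathbb{C}v_+\oplus\mathbb{C}v_-$ and
$\mathbf{e}_0=v_+\otimes v_--v_-\otimes v_+$. Let $\Pi$ be the flip of
$V\otimes V$ and $S(\beta)$ the $S$-matrix (\ref{smat}). In the bootstrap
approach \cite{Sm}, a local operator is a sequence $(F_{2n})_{n\ge0}$ of
$V^{\otimes 2n}$-valued meromorphic functions such that, with $N=2n$,
\begin{align}
&\Pi_{j,j+1}S_{j,j+1}(\beta_j-\beta_{j+1})F_N(\beta_1,\dots,\beta_N)
 =F_N(\dots,\beta_{j+1},\beta_j,\dots),\label{ax1}\\
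&\Pi_{N-1,N}\cdots\Pi_{1,2}F_N(\beta_1-2\pi i,\beta_2,\dots,\beta_N)
 =(-1)^nF_N(\beta_2,\dots,\beta_N,\beta_1),\label{ax2}\\
&2\pi i\res_{\beta_N=\beta_{N-1}+\pi i}F_N
 =\bigl(1+(-1)^n\mathcal{S}\bigr)
 F_{N-2}(\beta_1,\dots,\beta_{N-2})\otimes\mathbf{e}_0,\label{ax3}
\end{align}
where $\mathcal{S}=S_{N-1,N-2}(\beta_{N-1}-\beta_{N-2})\cdots
S_{N-1,1}(\beta_{N-1}-\beta_1)$.

Equations (\ref{ax1}) and (\ref{ax2}) are solved by integrals $\Psi_P$
attached to polynomials $P$, called cycles \cite{NPT}. The problem is to
extend a given \emph{minimal} cycle $P_{2m}$ to a sequence
$(0,\dots,0,P_{2m},P_{2m+2},\dots)$ whose integrals satisfy (\ref{ax3}).

In this paper we replace a cycle by a function $f(y|z)$ of two groups of
variables, its \emph{symbol}. For polynomial symbols (\ref{ax3}) follows,
after a normalization, from
\[
f_n(y,x\,|\,z,-x)=f_{n-1}(y|z).
\]
This recursion is solved for every minimal initial term by the single formula
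(\ref{lift}). The explicit cycles of \cite[Theorem 3]{N2} obey the same
recursion, so both statements are proved together (Theorem \ref{main}).
The only result on form factors that we quote is that $\Psi_P$ is a highest
weight solution of (\ref{ax1}) and (\ref{ax2}).

Let us compare this with earlier work. The proof in \cite{N2} that all
minimal cycles extend combines an explicit basis of minimal cycles \cite{N1}
with a structure theorem for symmetric polynomials. Jimbo, Miwa, Mukhin and
Takeyama \cite{JMMT} gave a second proof. It uses an action of the quantum
loop algebra at $q=\sqrt{-1}$ and the theorem of \cite{JMT} that minimal
cycles form a cyclic module; see also \cite{FJKMMT}. Both proofs quote a
sufficient condition for (\ref{ax3}) from Nakayashiki and Takeyama \cite{NT}.
Here Lemma \ref{symb} and formula (\ref{lift}) replace the algebraic parts,
and Section 4 proves the sufficient condition.

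Several of our tools are known. The recursion above is the cancellation
property of supersymmetric polynomials \cite{St}. Formula (\ref{lift}) is a
symmetrization of the kind that defines the Euler characters of
$\mathfrak{gl}(p|q)$, whose behaviour under cancellation is used in
\cite{HR,Se,R}. Residues are computed by pinching of contours, as in
\cite{Sm,BFKZ,NT}, and our condition on symbols resembles the condition on
the $p$-functions of Babujian and Karowski \cite{BK}. Our contribution is the
passage to symbols, which makes these tools sufficient for the theorem.

Section 2 recalls the integrals and introduces symbols. The theorem is stated
and proved in Section 3. The residue calculation used there is carried out in
Section 4. Section 5 contains remarks, and the function $\zeta(\beta)$ is
recalled in Appendix A.

\section{Minimal cycles and their symbols}
The $S$-matrix is
\begin{equation}\label{smat}
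S(\beta)=
\frac{\Gamma(\frac12+\frac{\beta}{2\pi i})\Gamma(-\frac{\beta}{2\pi i})}
     {\Gamma(\frac12-\frac{\beta}{2\pi i})\Gamma(\frac{\beta}{2\pi i})}\,
\frac{\beta-\pi i\Pi}{\beta-\pi i}.
\end{equation}
Throughout, $N=2n$, $0\le\ell\le n$, $x_j=e^{\beta_j}$, $X_a=e^{-\alpha_a}$
and $[k]=\{1,\dots,k\}$. We write $\Asym$ for the signed sum over all
permutations of the variables indexed by $a\in[\ell]$.

A \emph{cycle} is a polynomial $P(X_1,\dots,X_\ell|x_1,\dots,x_N)$ of degree
less than $N$ in each $X_a$, whose coefficients are symmetric Laurent
polynomials in the $x_j$. Cycles are graded by $\deg x_j=1$, $\deg X_a=-1$.
The antisymmetric cycles that are polynomial in the $x_j$ form the space
$\wedge^\ell H^{(N)}$. Its subspace $U_{N,\ell}$ of \emph{minimal} cycles is
defined by
\begin{equation}\label{min}
P(X_1,\dots,X_{\ell-1},\pm x^{-1}|x_1,\dots,x_{N-2},x,-x)=0,
\end{equation}
with no condition if $\ell=0$.

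For $M=\{m_1<\dots<m_\ell\}\subset[N]$, let $v_M\in V^{\otimes N}$ have $v_-$
in the places $M$ and $v_+$ elsewhere. Put
\begin{gather*}
g_M=\prod_{a=1}^{\ell}\Bigl(\frac1{\alpha_a-\beta_{m_a}}
 \prod_{j<m_a}\frac{\alpha_a-\beta_j+\pi i}{\alpha_a-\beta_j}\Bigr)
 \prod_{a<b}(\alpha_a-\alpha_b+\pi i),\\
W=\sum_{|M|=\ell}\Asym(g_M)\,v_M,\qquad
\phi_N(\alpha)=\prod_{j=1}^N
 \frac{\Gamma(\frac{\alpha-\beta_j+\pi i}{-2\pi i})}
      {\Gamma(\frac{\alpha-\beta_j}{-2\pi i})},\\
Z_N=e^{\frac n2(\beta_1+\dots+\beta_N)}\prod_{j<k}\zeta(\beta_j-\beta_k),\qquad
\Psi_P=Z_N\int_{C^\ell}P\,W\prod_{a=1}^\ell
 \frac{\phi_N(\alpha_a)\,d\alpha_a}{\prod_{j=1}^N(1-X_ax_j)}.
\end{gather*}
The contour $C$ runs from $-\infty$ to $+\infty$, above the points
$\beta_j-2\pi ik$ and below the points $\beta_j+(2k-1)\pi i$, for $k\ge0$.

\begin{theorem}[\cite{NPT}; see {\cite[\S3.4, \S4.2]{NT}}]\label{qkz}
For every cycle $P$, the meromorphic function $\Psi_P$ satisfies
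$(\ref{ax1})$ and $(\ref{ax2})$. Its values are $sl_2$ highest weight vectors
of weight $N-2\ell$.
\end{theorem}

Split the variables $x_j$ into $y=(y_1,\dots,y_\ell)$ and
$z=(z_1,\dots,z_{N-\ell})$, and put $\Delta(y)=\prod_{a<b}(y_a^2-y_b^2)$.
We define the \emph{symbol} of a cycle $P$ by
\begin{equation}\label{defsymb}
P^\sharp(y|z)=\frac{(y_1\cdots y_\ell)^{N-1}
 (\Asym P)(y_1^{-1},\dots,y_\ell^{-1}|y,z)}{\Delta(y)}.
\end{equation}
It is symmetric in $y$ and in $z$. The numerator is antisymmetric in $y$, so
the factors $y_a-y_b$ of $\Delta(y)$ cause no poles.

\begin{lemma}\label{symb}
$(1)$ If $P\in U_{N,\ell}$, then $P^\sharp$ is a polynomial and vanishes on
every hyperplane $y_a+z_j=0$.

\noindent
$(2)$ Every polynomial $f(y|z)$ that is symmetric in $y$ and in $z$ is the
symbol of some $P\in\wedge^\ell H^{(N)}$. If $f$ is homogeneous, $P$ can be
taken homogeneous.
\end{lemma}

\begin{proof}
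(1) The numerator of (\ref{defsymb}) is a polynomial. By (\ref{min}) it
vanishes when $y_a=-y_b$ with $a\ne b$, and when $y_a=-z_j$.

(2) A power sum of $z$ is a power sum of $(y,z)$ minus one of $y$. Hence
there is a polynomial $H(Y_1,\dots,Y_\ell|x_1,\dots,x_N)$, symmetric in the
$x_j$, with
\[
H(y|y,z)=f(y|z)\prod_{a=1}^\ell y_a^{2(\ell-a)}.
\]
This equation survives reduction of $H$ modulo the monic polynomials
$\prod_j(Y_a-x_j)$, so we may assume $\deg_{Y_a}H<N$. Take
\[
P=\frac1{\ell!}\Asym\Bigl((X_1\cdots X_\ell)^{N-1}
H(X_1^{-1},\dots,X_\ell^{-1}|x_1,\dots,x_N)\Bigr).
\]
Then $P^\sharp=f$, because $\Asym\prod_a y_a^{2(\ell-a)}=\Delta(y)$. Each step
respects homogeneity.
\end{proof}

\section{Chiral operators}
Fix integers $0\le r\le m$ and put $\lambda=2m-2r$. For $n\ge m$ let
$\ell=r+n-m$ and
\begin{equation}\label{const}
d_{2n}=\frac{1}{i\zeta(-\pi i)(-2\pi i)^{n+\ell}},\qquad
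D_{2n}=d_{2m+2}\,d_{2m+4}\cdots d_{2n},
\end{equation}
so that $D_{2m}=1$. We describe two families of cycles $P_{2n}$ in
$X_1,\dots,X_\ell$. In both, $P_{2n}=0$ for $n<m$.

\medskip\noindent
{\bf (A) The extension of an arbitrary minimal cycle.}
Let $P_{2m}\in U_{2m,r}$ and $f=P_{2m}^\sharp$. For $n\ge m$ define
\begin{equation}\label{lift}
f_n(y|z)=\sum_{A,B}f(y_A|z_B)
 \prod_{a\in A}\frac{\prod_{k\notin B}(y_a+z_k)}{\prod_{b\notin A}(y_a-y_b)}
 \prod_{j\in B}\frac{\prod_{b\notin A}(z_j+y_b)}{\prod_{k\notin B}(z_j-z_k)}.
\end{equation}
The sum is over $A\subset[\ell]$ and $B\subset[2n-\ell]$ with $|A|=r$ and
$|B|=2m-r$, and $y_A=(y_a)_{a\in A}$. In particular $f_m=f$.

The function $f_n$ is symmetric in $y$ and in $z$. Multiplied by the
Vandermonde determinants of $y$ and $z$, it becomes a polynomial that is
antisymmetric in each group. Hence $f_n$ is a polynomial. The complements of
$A$ and $B$ both have $n-m$ elements, so $f_n$ is homogeneous of degree
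$\deg f$ whenever $f$ is homogeneous. For $n>m$, let
$P_{2n}\in\wedge^\ell H^{(2n)}$ be the cycle with symbol $D_{2n}f_n$ given by
Lemma \ref{symb}\,(2).

\medskip\noindent
{\bf (B) Nakayashiki's cycles.}
Define even polynomials $v_k=v_k^{(2n)}(X)$, $k\ge0$, by
\[
v_0+Xv_1=\prod_{j=1}^{2n}(1+x_jX),\qquad
X^2v_{k+1}=v_k-v_k(0)\,v_0\quad(k\ge1).
\]
For $k\ge1$ put
\[
w_k=Xv_k,\qquad
\xi_k=\frac{X_1^2v_k(X_1)v_0(X_2)-X_2^2v_k(X_2)v_0(X_1)}{X_1+X_2}.
\]
These are the polynomials of \cite[\S2]{N2}, with the recursion for their
coefficients written in generating form. For $k\ge1$, $v_k,w_k,\xi_k$ are
cycles of degrees $2k-1$, $2k-2$, $2k-2$. Let $u^{(2n)}(X_1,\dots,X_r)$ be a
wedge product of such cycles, with the same list of factors for every $n$.
Consider the series in parameters $t_k$ ($k$ odd) and $s_1,\dots,s_m$ given by
\begin{equation}\label{nak}
c_{2n}\,E_{2n}\,u^{(2n)}
\prod_{p=1}^m\frac{\prod_{a=r+1}^{\ell}(1-X_a^{-2}s_p^2)}
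                  {\prod_{j=1}^{2n}(1-x_js_p)}
\prod_{a=r+1}^{\ell}X_a^{2n+1+2r-2a},
\end{equation}
where
\[
E_{2n}=\exp\Bigl(\sum_{k\in2\mathbb{Z}+1}t_k\sum_{j=1}^{2n}x_j^k\Bigr),\qquad
c_{2n}=(-1)^{\binom{n-m}{2}}D_{2n}.
\]
Let $P_{2n}$ be the coefficient of a fixed monomial $t^\mu s^\nu$ in
(\ref{nak}). The exponents in the last product are $2n-1,2n-3,\dots,2m+1$, and
the product over $p$ lowers each of them by at most $2m$. So $P_{2n}$ is a
cycle. It is homogeneous of degree
\begin{equation}\label{degB}
\deg P_{2n}=\sum_kk\mu_k+\sum_p\nu_p+\deg u-(n^2-m^2),
\end{equation}
where $\deg u$, the sum of the degrees of the factors, does not depend on $n$.

\begin{theorem}\label{main}
Let $(P_{2n})$ be given by {\rm(A)} or by {\rm(B)}.

\noindent
$(1)$ The sequence $(\Psi_{P_{2n}})_{n\ge0}$ satisfies $(\ref{ax1})$,
$(\ref{ax2})$, $(\ref{ax3})$, and its values are highest weight vectors of
weight $\lambda$. In particular, every element of $U_{2m,r}$ is the initial
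cycle of a local operator.

\noindent
$(2)$ If $P_{2m}$ is homogeneous, as it always is in case {\rm(B)}, then for
all $n$
\[
\Psi_{P_{2n}}(\beta_1+\theta,\dots,\beta_{2n}+\theta)
=e^{(m^2+\deg P_{2m})\theta}\,\Psi_{P_{2n}}(\beta_1,\dots,\beta_{2n}).
\]
\end{theorem}

Case (B) is Theorem 3 of \cite{N2}. Case (A) gives the extension of all
minimal cycles, which is deduced there from (B) with the help of Theorems 2
and 5 of that paper. Our two cases are independent of each other.

\medskip\noindent
{\bf Remark.} The constants $c_{2n}$ printed in the arXiv version of
\cite{N2} are $(2\pi i)^{n-m}$ times ours. By the calculation in Section 4,
they fit (\ref{ax3}) with the factor $2\pi i$ on the left omitted. The two
normalizations differ only by a rescaling of each $F_{2n}$.

\medskip
We use the following criterion, which is proved in the next section.

\begin{prop}\label{crit}
Let $P_{2n}$, $n\ge m$, be cycles in $\ell=r+n-m$ variables whose symbols are
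Laurent polynomials, and let $P_{2n}=0$ for $n<m$. Suppose that
\begin{equation}\label{cancel}
P_{2n}^\sharp(y,x\,|\,z,-x)=d_{2n}\,P_{2n-2}^\sharp(y|z)
\end{equation}
whenever $n\ge m$ and $\ell\ge1$. Then $(\Psi_{P_{2n}})$ satisfies
$(\ref{ax3})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{qkz}, it is enough to check the hypotheses of
Proposition \ref{crit}.

\emph{Case} (A). For $n=m$, condition (\ref{cancel}) is Lemma \ref{symb}\,(1).
For $n>m$, put $y_\ell=x$ and $z_{2n-\ell}=-x$ in (\ref{lift}).
If $\ell\in A$ and $2n-\ell\in B$, then $f(y_A|z_B)=0$ by the same lemma.
If exactly one of these two memberships holds, a numerator contains the factor
$y_\ell+z_{2n-\ell}=0$. If neither holds, $x$ enters only through the ratios
$(y_a-x)/(y_a-x)$ and $(z_j+x)/(z_j+x)$. These last terms therefore add up to
$f_{n-1}$, which proves (\ref{cancel}).

\emph{Case} (B). When $(x_{2n-1},x_{2n})=(x,-x)$, we have
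$v_k^{(2n)}=(1-x^2X^2)v_k^{(2n-2)}$. This is clear for $k=0,1$ and follows for
all $k$ from the recursion. Put
$\tilde u^{(2n)}=(y_1\cdots y_r)^{2n-1}u^{(2n)}(y_1^{-1},\dots,y_r^{-1})$.
Under the same specialization we get
\begin{equation}\label{ubar}
\tilde u^{(2n)}=\prod_{a=1}^r(y_a^2-x^2)\cdot\tilde u^{(2n-2)}.
\end{equation}
In the symbol, the last product of (\ref{nak}) becomes
$\prod_{a>r}y_a^{2(a-r-1)}$. Its antisymmetrization in $y_{r+1},\dots,y_\ell$ is
$(-1)^{\binom{n-m}2}\Delta(y_{r+1},\dots,y_\ell)$. Hence the symbol of
(\ref{nak}) is
\[
r!\,D_{2n}E_{2n}\sum_{A\subset[\ell],\,|A|=r}
\frac{\tilde u^{(2n)}(y_A)}
     {\Delta(y_A)\prod_{a\in A,\,b\notin A}(y_a^2-y_b^2)}
\prod_{p=1}^m\frac{\prod_{b\notin A}(1-y_b^2s_p^2)}{\prod_{j}(1-x_js_p)},
\]
where $(x_1,\dots,x_{2n})=(y,z)$. A denominator contains $y_a+y_b$ at most
once, and only if $a$ or $b$ lies in $A$. In that case $\tilde u^{(2n)}(y_A)$
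vanishes on $y_a+y_b=0$ by (\ref{ubar}). So $P_{2n}^\sharp$ is a Laurent
polynomial.

Now put $y_\ell=x$ and $z_{2n-\ell}=-x$. By (\ref{ubar}) the terms with
$\ell\in A$ vanish, and for $n=m$ there are no others. In the terms with
$\ell\notin A$, the factors $y_a^2-x^2$ and $1-x^2s_p^2$ cancel, and $E_{2n}$
becomes $E_{2n-2}$. This proves (\ref{cancel}).

(2) Translating the integration variables by $\theta$ shows that
$\Psi_{P_{2n}}$ is multiplied by $e^{(n^2+\deg P_{2n})\theta}$. We must check
that $n^2+\deg P_{2n}$ does not depend on $n$. In case (B) this is
(\ref{degB}). In case (A), formula (\ref{defsymb}) gives
\[
\deg f=\deg f_n=\deg P_{2n}+\ell(2n-\ell)=\deg P_{2n}+n^2-\lambda^2/4.
\qedhere
\]
\end{proof}

\section{Some properties of the integrals}
In this section we prove Proposition \ref{crit}. Partial fractions reduce
$\Psi_P$ to integrals in which each variable has only one series of poles
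below the contour, and the coefficients are the values of the symbol.

For $j\in[N]$ and $J=\{j_1,\dots,j_\ell\}\subset[N]$ put
\begin{gather*}
L_j(h)=\int_C\frac{\phi_N(\alpha)h(\alpha)}{1-e^{\beta_j-\alpha}}\,d\alpha,
\qquad
\omega_J=\frac{\Delta(x_{j_1},\dots,x_{j_\ell})}
 {\prod_{j\in J}\prod_{k\in[N]\setminus\{j\}}(x_j-x_k)},\\
\psi_J=(L_{j_1}\otimes\dots\otimes L_{j_\ell})W,\qquad
\Phi_J=Z_N\,\omega_J\,\psi_J,
\end{gather*}
where $L_{j_a}$ acts on $\alpha_a$. Both $\omega_J$ and $\psi_J$ are
antisymmetric in the $j_a$, so $\Phi_J$ depends only on the set $J$. For a
polynomial $p$ of degree less than $N$ we have
\[
\frac{p(X)}{\prod_k(1-Xx_k)}
=\sum_j\frac{x_j^{N-1}p(x_j^{-1})}{\prod_{k\ne j}(x_j-x_k)}\,\frac1{1-Xx_j}.
\]
Applying this in each $X_a$ and using the antisymmetry of $W$, we obtain
\begin{equation}\label{expand}
\Psi_P=\sum_{|J|=\ell}P^\sharp(x_J|x_{[N]\setminus J})\,\Phi_J.
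\end{equation}

Write $\beta=\beta_{N-1}$, $x=e^\beta$ and $\delta=\beta_N-\beta-\pi i$, and
keep $\beta_1,\dots,\beta_{N-1}$ generic. A prime marks an object formed from
$\beta_1,\dots,\beta_{N-2}$ with $\ell-1$ integration variables.

\begin{lemma}\label{reslem}
The function $\Phi_J$ has at most a simple pole at $\delta=0$. With
$K=J\cap[N-2]$,
\[
2\pi i\,d_N\res_{\delta=0}\Phi_J=
\begin{cases}
\Phi'_K\otimes\mathbf{e}_0,& J=K\cup\{N-1\},\\
(-1)^n\mathcal{S}\,(\Phi'_K\otimes\mathbf{e}_0),& J=K\cup\{N\},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one integration.}
Call a function of some of the $\alpha_a$ \emph{admissible} if it has the form
$p/\prod_a\prod_{j=1}^N(\alpha_a-\beta_j)$, where $p$ is a polynomial of degree
at most $N+\ell-2$ in each $\alpha_a$, with coefficients regular at $\delta=0$.
Such a function is a finite sum of products of admissible functions of one
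variable, and $W$ is admissible. For admissible $h$ the integral $L_j(h)$
converges locally uniformly in the parameters, since
$\phi_N=O(|\alpha|^{-n})$ on $C$ and $\ell\le n$.

The function $\phi_N$ vanishes at $\beta_p+2\pi ik$ for $p\in[N]$, $k\ge0$.
So the integrand of $L_j(h)$ has poles only at the points $\beta_j-2\pi ik$
below $C$ and the points $\beta_p+(2k-1)\pi i$ above $C$. The pole at $\beta_j$
occurs only if $h$ has a pole there.

A singularity at $\delta=0$ requires a lower pole to meet an upper one. Moving
$C$ down across each such lower pole leaves a regular integral and adds
$-2\pi i$ times a residue. In that residue a single gamma factor has a simple
pole at $\delta=0$. There are three cases.
\begin{itemize}
\item[(a)] For $j\le N-2$ no poles meet, and $L_j(h)$ is regular.
\item[(b)] For $j=N$, the pole $\beta_N$ meets $\beta+\pi i$, and
$\beta_N-2\pi i$ meets $\beta-\pi i$. So $L_N(h)$ has at most a simple pole.
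It is regular if $h$ has no pole at $\beta_N$ and vanishes at $\beta-\pi i$.
\item[(c)] For $j=N-1$, only $\beta$ and $\beta_N-\pi i$ meet. Since
\[
\frac{d\phi_N}{d\alpha}(\beta)=\phi_{N-2}(\beta)\,
\frac{\Gamma(-\frac12)}{-2\pi i}\,
\frac{\Gamma(\frac{\delta}{2\pi i})}{\Gamma(\frac12+\frac{\delta}{2\pi i})}
=\frac2\delta\,\phi_{N-2}(\beta)+O(1),
\]
we have
$L_{N-1}(h)=-4\pi i\,\delta^{-1}\phi_{N-2}(\beta)\res_{\alpha=\beta}h+O(1)$.
\end{itemize}
The factors $Z_N$ and $\omega_J$ are regular at $\delta=0$. Thus (a) settles
the case $J=K$.

\emph{Step 2: the residue of $W$.} Put
\[
\rho=\prod_{j\le N-2}\frac{\beta-\beta_j+\pi i}{\beta-\beta_j},\qquad
G=\prod_{a<\ell}(\alpha_a-\beta+\pi i)\;W'\otimes\mathbf{e}_0 .
\]
We claim that $\res_{\alpha_\ell=\beta}W=-\rho\,G$ at $\delta=0$. A term of
$\Asym(g_M)$ contributes only if $\alpha_\ell$ is attached to $N-1$ or to $N$.
For $M'\subset[N-2]$, the set $M=M'\cup\{N-1\}$ gives
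$\rho\prod_{a<\ell}(\alpha_a-\beta+\pi i)\Asym(g_{M'})$. The set
$M=M'\cup\{N\}$ gives the same expression times $\pi i/(\beta-\beta_N)=-1$.
Together these give $-\rho\,G$. If $M$ contains both $N-1$ and $N$, then $g_M$
depends on its last two arguments $s,t$ through a symmetric factor, regular at
$s=\beta$ and at $t=\beta$, times
\[
\frac{(t-\beta+\pi i)(s-t+\pi i)}{(s-\beta)(t-\beta)(t-\beta-\pi i)}.
\]
The residue of this fraction at $s=\beta$ with $t=\alpha$, and its residue at
$t=\beta$ with $s=\alpha$, both equal $-(\alpha-\beta+\pi i)/(\alpha-\beta)$.
They cancel under $\Asym$, and the claim follows.

Both sides of the claim are admissible, so for general $\delta$ they differ by
$\delta$ times an admissible function. By (c), applying $L_{N-1}$ to the last
variable of $W$ therefore gives
\begin{equation}\label{last}
4\pi i\,\delta^{-1}\rho\,\phi_{N-2}(\beta)\,G+(\text{an admissible function}).
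\end{equation}

\emph{Step 3: $J=K\cup\{N-1,N\}$.} Take $j_\ell=N-1$. By (a) and (b), the
remaining integrations send $G$ to a regular function, and the second term of
(\ref{last}) to a function with at most a simple pole. So $\psi_J$ has at most
a simple pole. Since $\omega_J$ contains the factor $x_{N-1}+x_N$, the function
$\Phi_J$ is regular.

\emph{Step 4: $J=K\cup\{N-1\}$.} Take $j_\ell=N-1$. At $\delta=0$ we have
$(\alpha-\beta+\pi i)\phi_N(\alpha)=-2\pi i\,\phi_{N-2}(\alpha)$. By (a) and
(\ref{last}), $\psi_J$ has at most a simple pole, and
\[
\res_{\delta=0}\psi_J
=-2(-2\pi i)^{\ell}\rho\,\phi_{N-2}(\beta)\;\psi'_K\otimes\mathbf{e}_0 .
\]
It remains to collect the scalar factors at $\delta=0$. Put
$\tau_j=(\beta_j-\beta)/2\pi i$, and let all products run over $j\le N-2$.
The definitions and (\ref{zeta2}) give
\begin{gather*}
\frac{\omega_J}{\omega'_K}=\frac1{2x\prod(x-x_j)},\qquad
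\rho\,\phi_{N-2}(\beta)=\prod\frac{\Gamma(\frac12+\tau_j)}{\Gamma(1+\tau_j)},\\
\frac{Z_N}{Z_{N-2}}=(ix)^n\zeta(-\pi i)
 \prod\frac{(2\pi)^{3/2}e^{\beta_j/2}}{\Gamma(\frac12+\tau_j)\Gamma(-\tau_j)}.
\end{gather*}
By the reflection formula,
\[
\frac{e^{\beta_j/2}}{\Gamma(1+\tau_j)\Gamma(-\tau_j)}
=\frac{e^{-\beta/2}(x-x_j)}{2\pi i}.
\]
So the product of the three scalars is $\frac i2\zeta(-\pi i)(-2\pi i)^{n-1}$.
Hence
\[
2\pi i\res_{\delta=0}\Phi_J
=i\zeta(-\pi i)(-2\pi i)^{n+\ell}\,\Phi'_K\otimes\mathbf{e}_0
=d_N^{-1}\,\Phi'_K\otimes\mathbf{e}_0 .
\]

\emph{Step 5: $J=K\cup\{N\}$.} The function $\Phi_J$ is the integral $\Psi$ of
the polynomial $\omega_J\prod_a\prod_{k\ne j_a}(1-X_ax_k)$. Expand this
polynomial in monomials of the $X_a$ and apply Theorem \ref{qkz} to each
monomial. The coefficients are $2\pi i$-periodic in the rapidities, and are
unchanged when the rapidities and the labels $j_a$ are permuted together. So
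the functions $\Phi_J$ satisfy (\ref{ax1}) and (\ref{ax2}), provided that $J$
is permuted along with the rapidities. Move $\beta$ to the first place by
(\ref{ax1}), and then to the last place by (\ref{ax2}). This gives
\begin{multline*}
\Phi_{K\cup\{N\}}(\beta_1,\dots,\beta_{N-2},\beta,\beta_N)\\
=(-1)^n\mathcal{S}\,\Pi_{N-1,N}\,
\Phi_{K\cup\{N-1\}}(\beta_1,\dots,\beta_{N-2},\beta_N,\beta+2\pi i).
\end{multline*}
Step 4 applies to the right hand side with $-\delta$ in place of $\delta$.
This sign is cancelled by $\Pi\mathbf{e}_0=-\mathbf{e}_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
The coefficients in (\ref{expand}) are regular at $\delta=0$. If $\ell=0$, then
$n=m$ and both sides of (\ref{ax3}) vanish. Let $\ell\ge1$ and $K\subset[N-2]$
with $|K|=\ell-1$. By (\ref{cancel}), applied to $x$ and to $-x$, the
coefficients of $\Phi_{K\cup\{N-1\}}$ and $\Phi_{K\cup\{N\}}$ at $\delta=0$ are
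both equal to $d_NP_{N-2}^\sharp(x_K|x_{[N-2]\setminus K})$. Lemma \ref{reslem}
now gives
\[
2\pi i\res_{\delta=0}\Psi_{P_N}=\bigl(1+(-1)^n\mathcal{S}\bigr)
\sum_KP_{N-2}^\sharp(x_K|x_{[N-2]\setminus K})\,\Phi'_K\otimes\mathbf{e}_0 .
\]
By (\ref{expand}) the sum is $\Psi_{P_{N-2}}\otimes\mathbf{e}_0$.
\end{proof}

\section{Concluding remarks}
Proposition \ref{crit} is the criterion of \cite{NT} written in terms of
symbols. In the form used in \cite{JMMT}, and with our constants, that
criterion reads
\begin{multline*}
(\Asym P_{2n})(X_1,\dots,X_{\ell-1},x^{-1}|x_1,\dots,x_{2n-2},x,-x)\\
=d_{2n}\,x^{1-2n}\prod_{a<\ell}(1-x^2X_a^2)\,\Asym P_{2n-2}.
\end{multline*}
Both sides have degree less than $2n$ in each $X_a$, so it is enough to compare
them when every $X_a^{-1}$ is one of $x_1,\dots,x_{2n-2},x,-x$. If some
$X_a^{-1}$ equals $\pm x$, both sides vanish as soon as $P_{2n}^\sharp$ is a
Laurent polynomial. At the other points the equation is (\ref{cancel}). A reader
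who accepts the criterion, as the earlier proofs do, may therefore omit
Section 4.

Lemma \ref{symb} extends to Laurent polynomials: multiply by a power of
$x_1\cdots x_N$, which has the same effect on a cycle and on its symbol. Formula
(\ref{lift}) and its verification need no change. So case (A) of
Theorem \ref{main} also holds for minimal cycles with Laurent coefficients. This
extension to both chiralities was first obtained in \cite{JMMT}.

In \cite{N2} the space of chiral operators is identified with the basic
representation of $\widehat{sl_2}$ under a conjecture on the kernel of
$P\mapsto\Psi_P$. That conjecture plays no part in Theorem \ref{main}, and we
do not address it.

\appendix
\section{Function $\zeta(\beta)$}
Let $\Gamma_2(x)$ be Barnes' double gamma function with both periods equal to
$2\pi$. It has no zeros, its poles lie in $2\pi\mathbb{Z}_{\le0}$, and
\[
\frac{\Gamma_2(x)}{\Gamma_2(x+2\pi)}
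=(2\pi)^{\frac{x}{2\pi}-1}\,\Gamma\Bigl(\frac{x}{2\pi}\Bigr).
\]
We use the definition of \cite[\S4.1]{NT}:
\[
\zeta(\beta)=\frac{\Gamma_2(-i\beta+3\pi)\,\Gamma_2(i\beta+\pi)}
                  {\Gamma_2(-i\beta+2\pi)\,\Gamma_2(i\beta)}.
\]
This is the function that satisfies the functional equations listed in
\cite[Appendix A]{N2}, where the defining formula is printed with $\beta$
replaced by $-\beta$. The value
$\zeta(-\pi i)=\Gamma_2(2\pi)^2/\Gamma_2(\pi)^2$ is finite and non-zero. The
difference equation for $\Gamma_2$ gives
\begin{equation}\label{zeta2}
\zeta(\beta)\,\zeta(\beta-\pi i)
=\frac{(2\pi)^{3/2}}
{\Gamma(\frac12+\frac{\beta}{2\pi i})\,\Gamma(-\frac{\beta}{2\pi i})}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{BFKZ} H. Babujian, A. Fring, M. Karowski and A. Zapletal,
Exact form factors in integrable quantum field theories: the sine-Gordon
model, Nucl. Phys. B 538 (1999); hep-th/9805185.

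\bibitem{BK} H. Babujian and M. Karowski,
Exact form factors in integrable quantum field theories: the sine-Gordon
model (II), Nucl. Phys. B 620 (2002); hep-th/0105178.

\bibitem{FJKMMT} B. Feigin, M. Jimbo, M. Kashiwara, T. Miwa, E. Mukhin and
Y. Takeyama, A functional model for the tensor product of level $1$ highest
and level $-1$ lowest modules for the quantum affine algebra
$U_q(\widehat{sl}_2)$, math/0310284.

\bibitem{HR} C. Hoyt and S. Reif,
Grothendieck rings for Lie superalgebras and the Duflo--Serganova functor,
Algebra Number Theory 12 (2018).

\bibitem{JMMT} M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
Form factors and action of $U_{\sqrt{-1}}(\widetilde{sl}_2)$ on
$\infty$-cycles, Commun. Math. Phys. 245 (2004); math/0305323.

\bibitem{JMT} M. Jimbo, T. Miwa and Y. Takeyama,
Counting minimal form factors of the restricted sine-Gordon model,
math-ph/0303059.

\bibitem{N1} A. Nakayashiki,
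Residues of $q$-hypergeometric integrals and characters of affine Lie
algebras, Commun. Math. Phys. 240 (2003).

\bibitem{N2} A. Nakayashiki,
The chiral space of local operators in $SU(2)$-invariant Thirring model,
Commun. Math. Phys. 245 (2004); math/0303192.

\bibitem{NPT} A. Nakayashiki, S. Pakuliak and V. Tarasov,
On solutions of the KZ and qKZ equations at level zero,
Ann. Inst. H. Poincar\'e Phys. Th\'eor. 71 (1999); q-alg/9712002.

\bibitem{NT} A. Nakayashiki and Y. Takeyama,
On form factors of $SU(2)$ invariant Thirring model,
in MathPhys Odyssey 2001, Birkh\"auser, 2002; math-ph/0105040.

\bibitem{R} S. Reif,
Grothendieck rings of queer Lie superalgebras, arXiv:2107.02219.

\bibitem{Se} A. N. Sergeev,
On rings of supersymmetric polynomials, arXiv:1608.00342;
Euler characters for general linear Lie superalgebra, arXiv:2607.01782.

\bibitem{Sm} F. A. Smirnov,
Form Factors in Completely Integrable Models of Quantum Field Theory,
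World Scientific, 1992.

\bibitem{St} J. R. Stembridge,
A characterization of supersymmetric polynomials, J. Algebra 95 (1985).
\end{thebibliography}

\end{document}
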